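\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T_+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Polynomial beta functions]{Characterization of polynomials which are\\ beta functions of Markov chains}
\author{Claude}
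\date{Autonomous unpublished manuscript}
\keywords{Markov chains, beta functions, positive coefficients, Arf closure}
\subjclass[2020]{37B10, 26C05, 15B48, 14M25}

\begin{abstract}
We characterize the Laurent polynomials with integer coefficients, in any number of variables, which are beta functions (spectral radius functions) of irreducible, or of aperiodic, Markov chains. The criterion is a family of trigonometric inequalities governed by the Arf closures of the support. We also show that these polynomials form the smallest semiring that contains the polynomials with nonnegative coefficients and is closed under extraction of roots. Earlier characterizations, due to De Angelis and to Tan and To, assume a smooth Newton polytope and positivity along its boundary, and reach only polynomials whose large powers have positive coefficients.
\end{abstract}
\maketitle

\section{Introduction and main results}

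A finite Markov chain can be presented by a square matrix $A$ over the semiring $\Z_+[x^{\pm1}]=\Z_+[x_1^{\pm1},\dots,x_n^{\pm1}]$. When $A$ is irreducible, the spectral radius $\beta_A(r)$ of $A(r)$, for $r$ in the orthant $\T:=(0,\infty)^n$, is the \emph{beta function} of the chain. It is a basic invariant in the coding theory of Markov shifts \cite{Tun,MT}. The question of which functions occur is one of the problems in Boyle's survey \cite[Section 10]{Boy}. For $n=0$ it is answered by Lind's theorem \cite{Lin}.

\medskip
The study of beta functions that are polynomials was begun by De Angelis \cite{DA2}. Such a polynomial may have negative coefficients, but it satisfies $|p(z)|\le p(|z_1|,\dots,|z_n|)$. For $n=1$, De Angelis showed that the strict form of this inequality is sufficient if the two lowest and the two highest coefficients are positive \cite[Theorem 6.7]{DA2}. Tan and To extended this to Newton polytopes that are standard simplices \cite{TT1} or smooth lattice polytopes \cite{TT2}, under two positivity hypotheses along the boundary. In \cite{TT2} they single out the general characterization of polynomial beta functions as a question of interest. In all these results, $p$ is a beta function because its large powers have positive coefficients.

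\medskip
In this paper we answer the question for all Laurent polynomials with integer coefficients. By a \emph{preorder} we mean a total, translation invariant preorder $\preceq$ on $\Z^n$, such as lexicographic comparison by a list of linear forms. Its equivalence classes are called \emph{levels}, and we write $m\sim m'$ and $m\prec m'$ with the usual meanings. The \emph{Arf closure} of a subset of $\Z^n$ is the smallest set that contains it and is closed under the operation
\begin{equation}\label{eq:op}
(a,b,c)\longmapsto a+b-c\qquad(c\preceq a\preceq b).
\end{equation}
This notion comes from the theory of curve singularities \cite{Arf,Lip}. An \emph{affine character} is a function $\chi(m)=\eta\zeta^m$ on $\Z^n$, with $\eta\in U(1)$ and \emph{linear part} $\zeta\in U(1)^n$. For a real Laurent polynomial $f=\sum f_mx^m$ we put
\[
D_\chi f(r):=\sum_m f_m\,r^m\,(1-\re\chi(m)),\qquad r\in\T .
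\]
Let $p=\sum_{m\in S}c_mx^m$ with all $c_m\ne0$. Given a preorder and $\gamma\in S$, let $S_\gamma:=\{m\in S\mid m\sim\gamma\}$, let $p_\gamma:=\sum_{m\in S_\gamma}c_mx^m$, and let $\Pi_\gamma$ be the Arf closure of $\{m\in S\mid m\prec\gamma\}$. We call $\chi$ \emph{neutral} for $(\preceq,\gamma)$ if it is constant on the part of $\Pi_\gamma$ in each level below $\gamma$, and equals $1$ on the part of $\Pi_\gamma$ in the level of $\gamma$. These parts may be empty.

Finally, let $\cB$ be the smallest subsemiring of $\Z[x^{\pm1}]$ that contains $\Z_+[x^{\pm1}]$ and is \emph{closed under roots}: if $f\in\Z[x^{\pm1}]$ is positive on $\T$ and $f^k\in\cB$ for some $k\geq1$, then $f\in\cB$. Our main result is as follows.

\begin{theorem}\label{thm:main}
For a nonzero $p\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ with support $S$, the following are equivalent.
\begin{enumerate}[(a)]
\item $p$ satisfies the condition
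\begin{description}
\item[(Arf)] for every preorder, every $\gamma\in S$, and every neutral $\chi$ that is not identically $1$ on $S_\gamma$,
\begin{equation}\label{eq:arf}
D_\chi p_\gamma(r)>0\quad\text{for all }r\in\T .
\end{equation}
\end{description}
\item $p\in\cB$.
\item $p=\beta_A$ for some irreducible matrix $A$ over $\Z_+[x^{\pm1}]$.
\item $p=\beta_A$ for some irreducible aperiodic matrix $A$ over $\Z_+[x^{\pm1}]$.
\end{enumerate}
\end{theorem}

For the trivial preorder, (Arf) says that $p>0$ on $\T$ and that $|p(z)|<p(|z_1|,\dots,|z_n|)$ for $z\in(\mathbb C^*)^n$, unless all the monomials $z^m$, $m\in S$, have the same argument. This is De Angelis' inequality. For a total order, (Arf) says that $c_\gamma>0$ whenever $\gamma$ is not in the Arf closure of the exponents preceding it. When $n=1$ there are no other preorders. When $n\ge2$, the remaining ones impose conditions on the faces of the Newton polytope and on the layers behind them.

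\medskip
As an application, we determine where a beta function can have a negative term. For a finite set $S\subset\Z^n$, write $g_S:=\sum_{m\in S}x^m$.

\begin{corollary}\label{cor:neg}
Let $S\subset\Z^n$ be finite and nonempty, and let $m_0\notin S$. The following are equivalent.
\begin{enumerate}[(i)]
\item $Ng_S-x^{m_0}$ is a beta function for some integer $N\geq1$.
\item $Ng_S-x^{m_0}$ is a beta function for all large $N$.
\item $m_0$ lies in the Arf closure of $S$ for every translation invariant total order on $\Z^n$.
\end{enumerate}
\end{corollary}

Two examples show what lies beyond the earlier results. Since $5=4+4-3=6+6-7$, the polynomial
\begin{equation}\label{eq:ex1}
N(1+x^3+x^4+x^6+x^7+x^{10})-x^5
\end{equation}
is a beta function for large $N$. Yet the coefficient of $x^5$ is negative in each of its powers; this is an example of Bergweiler, Eremenko and Sokal, recorded in \cite{MS}. On the other hand,
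\begin{equation}\label{eq:ex2}
N(1+x^5+x^7+x^9+x^{10})-x^8
\end{equation}
satisfies De Angelis' strict inequality for large $N$, and is never a beta function.

\medskip
To prove that (Arf) is necessary, we merge the states of the chain into larger and larger clusters, as in the hierarchy of cycles of Freidlin and Wentzell \cite[Chapter 6]{FW}. We show that each merger produces only exponents allowed by \eqref{eq:op}. To prove sufficiency, we repeatedly raise $p$ to a power and split off a beta function constructed at a lower stage of an induction. Multiplication by large powers on a compactified orthant is an idea from Handelman's work \cite{Han}. The analytic input is a local limit theorem for arbitrary supports (Proposition \ref{prop:llt}). Its proof develops the saddle point and exchange arguments used in one variable by De Angelis \cite{DA3} and by Michelen and Sahasrabudhe \cite{MS}.

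We do not treat beta functions that are not polynomials with integer coefficients. Nor do we claim an algorithm that decides (Arf) when $n\geq2$.

\medskip
Section \ref{sec:back} collects background on nonnegative matrices and Arf closures. Section \ref{sec:nec} proves the necessity of (Arf). Section \ref{sec:toric} gives a local criterion for membership in $\cB$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Corollary \ref{cor:neg} in Section \ref{sec:app}.

\section{Nonnegative matrices and Arf closures}\label{sec:back}

We use the Perron--Frobenius theorem in the following form.

\begin{theorem}[see \cite{Wie}]\label{thm:W}
Let $Q$ be an irreducible nonnegative matrix with spectral radius $1$. Then $\adj(I-Q)$ has positive entries. If a complex matrix $Q'$ satisfies $|Q'_{ij}|\le Q_{ij}$ for all $i,j$, then its spectral radius is at most $1$. If such a $Q'$ has the eigenvalue $1$, then $Q'=UQU^{-1}$ for a diagonal unitary matrix $U$.
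\end{theorem}

The next result is needed only for the aperiodicity in (d). Without that requirement it follows by taking a block cyclic matrix.

\begin{theorem}[{De Angelis \cite[Theorem 3.5]{DA2}; see \cite[Lemma 5.1]{TT1}}]\label{thm:DA}
Let $f\in\Z[x_1,\dots,x_n]$ be positive on $\T$. If a power of $f$ is the beta function of an irreducible aperiodic matrix over $\Z_+[x_1,\dots,x_n]$, then so is $f$.
\end{theorem}

\begin{lemma}\label{lem:bd}
Every nonzero $f\in\cB$ is the beta function of an irreducible aperiodic matrix. In particular, $|f(r\zeta)|\le f(r)$ for $r\in\T$ and $\zeta\in U(1)^n$.
\end{lemma}

\begin{proof}
For $f\in\Z_+[x^{\pm1}]$ take a $1\times1$ matrix. Sums and products are realized by $A\otimes I+I\otimes A'$ and $A\otimes A'$, as in \cite{DA2}. For roots, multiply by a monomial and apply Theorem \ref{thm:DA}. The inequality clearly passes to sums, products and roots.
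\end{proof}

\begin{remark}
If $p=\beta_A$ has no negative exponents, then $A$ can be taken over $\Z_+[x_1,\dots,x_n]$, as in \cite{TT1,TT2}. Indeed $p$ stays bounded as $x_i\to0$, so each cycle of $A$ has nonnegative total degree in $x_i$. Conjugation by a diagonal matrix of monomials then removes the negative exponents.
\end{remark}

On any finite set, a preorder agrees with comparison by a real linear form. The preorders form a compact space, in which a basic neighbourhood is specified by the restriction to a finite set.

For a finite set $\Omega\supset S$, define $\Pi_\gamma^\Omega$ like $\Pi_\gamma$, but allow only those operations \eqref{eq:op} whose result lies in $\Omega$. Define \emph{$\Omega$-neutral} characters by using $\Pi^\Omega_\gamma$ in place of $\Pi_\gamma$.

\begin{lemma}\label{lem:omega}
If $p$ satisfies (Arf), there is a finite set $\Omega\supset S$ such that \eqref{eq:arf} holds for every preorder, every $\gamma\in S$, and every $\Omega$-neutral $\chi$ that is not identically $1$ on $S_\gamma$.
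\end{lemma}

\begin{proof}
Fix a preorder. An affine character is a character of $\Z^{n+1}$, and it is neutral exactly when it is trivial on a certain subgroup. This subgroup is finitely generated, and each element of $\Pi_\gamma$ is obtained by finitely many operations. So for some finite $\Omega$, and all $\gamma\in S$, every $\Omega$-neutral character is neutral. The conclusion for this $\Omega$ then holds for all preorders with the same restriction to $\Omega$. It also persists when $\Omega$ is enlarged. Compactness finishes the proof.
\end{proof}

\section{Beta functions and the Arf condition}\label{sec:nec}

The aim of this section is the following proposition.

\begin{proposition}\label{prop:nec}
If a Laurent polynomial $p$ equals $\beta_A$ for an irreducible matrix $A$ over $\R_+[x^{\pm1}]$, then $p$ satisfies (Arf).
\end{proposition}

Throughout the section we fix a preorder, an element $\gamma\in S$, and a neutral $\chi(m)=\eta\zeta^m$ that is not identically $1$ on $S_\gamma$. We write $\Pi=\Pi_\gamma$, and $K$ for the level of $0$.

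For a nonzero Laurent polynomial $f$, let $\ord f$ be the lowest level that meets its support, and let $\ini f$ be the sum of its terms in that level. Both notions extend to rational functions. If $f>0$ on $\T$, then $\ini f>0$ at generic points of $\T$, as one sees by degenerating along a linear form. Hence initial forms do not cancel in a sum of such functions.

Define a linear map $\partial$ on Laurent polynomials by
\[
\partial x^m:=(1-\chi(m))\,x^m\ \text{ if }m\sim\gamma,\qquad \partial x^m:=0\ \text{ otherwise},
\]
and put $\cE:=\partial p$. Then $\cE\neq0$, and we must show that $\re\cE=D_\chi p_\gamma$ is positive on $\T$. For $c\in\Pi$ with $c\prec\gamma$, let
\[
N_c:=\{m\succeq0\mid c+m\in\Pi\ \text{ or }\ c+m\succeq\gamma\},\qquad L_c:=N_c\cap K .
\]
By \eqref{eq:op}, $N_c$ is a monoid, $L_c$ is a group, and $N_c\subset N_{c'}$ when $c\preceq c'$. By neutrality, $\zeta$ is trivial on $L_c$. For $f\in\R[N_c]$, let $f_0$ be the sum of its terms in $L_c$. Put
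\[
\cO_c:=\{f/s\mid f,s\in\R[N_c],\ s_0>0\text{ on }\T\},\qquad (f/s)_0:=f_0/s_0 .
\]
We call $u\in\cO_c$ a \emph{positive unit} if $u_0>0$ on $\T$.

\begin{lemma}\label{lem:der}
(i) The map $\partial_cf:=x^{-c}\partial(x^cf)$ on $\R[N_c]$ satisfies
\[
\partial_c(ff')=f_0\,\partial_cf'+f_0'\,\partial_cf,
\]
and so extends to $\cO_c$. It depends only on the level of $c$. It vanishes on $\R[L_c]$, and on $\cO_{c''}$ for $c''\prec c$.

(ii) For $h\in x^c\cO_c$ put $\partial h:=x^c\partial_c(x^{-c}h)$, and suppose that $h\ne0$ and $\ord h\succ c$. If $\ord h\prec\gamma$, then $\ord h$ contains some $c'\in\Pi$, we have $h\in x^{c'}\cO_{c'}$, and $c$ and $c'$ give the same $\partial h$. If $\ord h\succ\gamma$, then $\partial h=0$. If $\ord h\sim\gamma$, then
\begin{equation}\label{eq:twist}
\partial h(x)=(\ini h)(x)-\eta\,(\ini h)(\zeta x).
\end{equation}
\end{lemma}

\begin{proof}
(i) Check the product rule on monomials $x^m,x^{m'}$. If $m\in L_c$, it holds because $\zeta^m=1$. Suppose $m,m'\succ0$ and $c+m+m'\sim\gamma$. Then $c+m$ and $c+m'$ lie in $\Pi$, hence so does $c+m+m'$, and $\chi$ equals $1$ there. Similarly, if $m\in N_{c''}$ and $c+m\sim\gamma$, then $c''+m\in\Pi$, so $c+m\in\Pi$ and $\partial_cx^m=0$. The other assertions follow from the triviality of $\zeta$ on $L_c$.

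(ii) Write $h=f/s$ with $f$ supported in $c+N_c$ and $s$ as in the definition of $\cO_c$. The quotient rule gives $\partial h=(\partial f)/s_0$. The exponents of $f$ below $\gamma$ lie in $\Pi$, and $s_0(\zeta x)=s_0(x)$. Together with (i), this gives all the assertions.
\end{proof}

We regard $A$ as a directed graph, with an edge $e$ from $s(e)$ to $t(e)$ for each term $w_e=a_ex^{m_e}$ of $A_{s(e)t(e)}$. A column of $\adj(pI-A)$ is an eigenvector $v$ whose entries are positive on $\T$. After conjugating $A$ by a diagonal matrix of monomials, we may assume that $\ord v_i\sim0$ for all $i$.

A \emph{cluster} is a proper subgraph $C$ that is either strongly connected or a single vertex without edges. The entries $G_{ij}$ of $(pI-A_C)^{-1}$ are then positive on $\T$. We call $C$ \emph{standard} if
\begin{equation}\label{eq:std}
G_{ij}=x^{\alpha_i+\beta_j}\,u_{ij}/h_C,\qquad\alpha_i\in K,\quad\beta_j\in\Z^n,
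\end{equation}
and one of the following holds.
\begin{enumerate}[(1)]
\item $C$ has no edges, $u_{ij}=1$ and $h_C=p$.
\item For some $c\in\Pi$ with $c\prec\gamma$, the $u_{ij}$ are positive units of $\cO_c$, $h_C\in x^c\cO_c$, $\ord h_C\succ c$, and $\partial h_C=\kappa_C\cE$ for a rational function $\kappa_C$ that is positive on $\T$.
\end{enumerate}
In case (1) put $\kappa_C=1$. In both cases $\ord h_C\preceq\gamma$, and $\ini h_C$ has no poles on $\T$. Choose $c_C$ in the level $\ord h_C$, with $c_C\in\Pi$ if this level is below $\gamma$, and $c_C=\gamma$ otherwise. In the first situation $h_C\in x^{c_C}\cO_{c_C}$. In the second, \eqref{eq:twist} holds for $h_C$.

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Suppose that the vertices are partitioned into standard clusters. We start with the partition into single vertices. Put $G_{ij}=0$ for $i,j$ in different clusters. For $i\in C$ we have
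\[
v_i=\sum_eG_{i,s(e)}\,w_e\,v_{t(e)},
\]
summed over the edges that start in $C$ and are not edges of $C$. By \eqref{eq:std}, the order of the term indexed by $e$ does not depend on $i$. Call $e$ \emph{leading} if this order is the level of $0$. As there is no cancellation, every cluster has a leading edge.

In the directed graph formed by the clusters and the leading edges, choose a strongly connected component that no leading edge leaves. Let $Y$ be its set of edges. From now on we consider only its clusters. Define a $Y\times Y$ matrix by
\[
Q_{ee'}:=x^{\alpha_{t(e')}-\alpha_{t(e)}}\,G_{t(e),s(e')}\,w_{e'} .
\]
If $t(e)$ and $s(e')$ lie in the same cluster $C$, then
\begin{equation}\label{eq:Q}
Q_{ee'}=a_{e'}\,x^{n_{e'}}\,u_{t(e),s(e')}\,\frac{x^{c_C}}{h_C},
\end{equation}
where $n_{e'}:=\beta_{s(e')}+m_{e'}+\alpha_{t(e')}-c_C\in K$. The other entries vanish. The matrix $Q_0$ of initial forms is irreducible and fixes the vector $(x^{-\alpha_{t(e)}}\ini v_{t(e)})_e$. So it has spectral radius $1$ at generic points of $\T$.

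If some $\ini h_C$ vanished at $r\in\T$, then near $r$ some entries of $Q_0$ would tend to infinity, while all its nonzero entries would stay bounded below. The spectral radius would then tend to infinity. Hence each $\ini h_C$ is positive on $\T$, the matrix $Q_0(r)$ has spectral radius $1$ for every $r\in\T$, and $\det(I-Q_0)=0$ identically.

\smallskip\noindent
\underline{Case (a)}: all $c_C\prec\gamma$. Let $c$ be a highest one. All $u_{ij}$ and $x^{c_C}/h_C$ are positive units of $\cO_c$. If $\zeta'\in U(1)^n$ is trivial on $L_c$, then $Q_0(r\zeta')_{ee'}=\zeta'^{\,n_{e'}}Q_0(r)_{ee'}$, and this matrix has the eigenvalue $1$. By Theorem \ref{thm:W}, the sum of the $n_e$ along any closed walk is annihilated by every such $\zeta'$, and so lies in $L_c$. We may replace $\alpha_i,\beta_j$ by $\alpha_i+\pi_C,\beta_j-\pi_C$ on each cluster, with $\pi_C\in K$. A suitable choice makes every $n_e$ lie in $L_c$.

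Now $d:=\det(I-Q)\in\cO_c$ satisfies $d_0=0$, and the entries of $\adj(I-Q)$ are positive units. By Lemma \ref{lem:der} and \eqref{eq:Q},
\[
\partial_cQ_{ee'}=-(Q_0)_{ee'}\,\kappa_C\,\cE/\ini h_C\quad\text{if }c_C\sim c,
\]
and $\partial_cQ_{ee'}=0$ otherwise. Since $\partial_cd=-\operatorname{tr}(\adj(I-Q_0)\,\partial_cQ)$, the function $h':=x^cd$ satisfies $\partial h'=\kappa'\cE$ with $\kappa'$ positive on $\T$. In particular $d\neq0$.

Let $C'$ be the union of our clusters and the edges in $Y$. It is not the whole graph, since otherwise $Q$ would fix $(x^{-\alpha_{t(e)}}v_{t(e)})_e$. Splitting paths at the edges of $Y$, we find that $(pI-A_{C'})^{-1}$ has the entries
\[
G_{ij}+\sum_{e,e'\in Y}G_{i,s(e)}\,w_e\,x^{\alpha_{t(e)}-\alpha_{t(e')}}\,\frac{\adj(I-Q)_{ee'}}{d}\,G_{t(e'),j}.
\]
For $j\in C$, this equals $x^{\alpha_i+\beta_j-c_C+c}/h'$ times a positive unit of $\cO_c$. Thus $C'$ is standard. We obtain a partition into standard clusters that uses more edges. So after finitely many steps we reach the other case.

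\smallskip\noindent
\underline{Case (b)}: some $c_C=\gamma$. For $e\in Y$ starting in $C$, put $k_e:=\kappa_C/\ini h_C$ if $c_C=\gamma$, and $k_e:=0$ otherwise. Since $\zeta$ is trivial on every $L_c$, \eqref{eq:twist} and \eqref{eq:Q} give
\begin{equation}\label{eq:Qz}
Q_0(\zeta x)_{ee'}=\frac{\vartheta_{e'}\,Q_0(x)_{ee'}}{1-k_{e'}(x)\cE(x)}
\end{equation}
for constants $\vartheta_{e'}$ of modulus $1$. Suppose that $\re\cE(r)\le0$ for some $r\in\T$. At $r$ the denominators in \eqref{eq:Qz} have real part at least $1$, and the matrix has the eigenvalue $1$. By Theorem \ref{thm:W}, $\cE(r)=0$, and the factors $\vartheta_{e'}$ can be removed by a constant diagonal conjugation. Hence
\[
F(x,t):=\det\big(I-Q_0(x)\operatorname{diag}(1-t\,k_e(x))^{-1}\big)
\]
satisfies $F(x,0)=0=F(x,\cE(x))$ for $x\in\T$ near $r$. The derivative of $F$ in $t$ at $(r,0)$ is $-\operatorname{tr}(\adj(I-Q_0)\,Q_0\operatorname{diag}(k_e))<0$. It follows that $\cE$ vanishes near $r$, contradicting $\cE\neq0$.
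\end{proof}

\section{Laurent polynomials near the toric boundary}\label{sec:toric}

In this section $S$ is any nonempty finite subset of $\Z^n$, and $kS$ is its $k$-fold sumset. A \emph{pair} $(f,S)$ consists of $S$ and a Laurent polynomial $f$ with rational coefficients whose support is contained in $S$. The letters $\delta,C$ denote positive constants that may change from line to line, and $\asymp$ denotes equality up to such constants.

Let $\cZ$ be the closure of $\T$ in $[0,\infty]^{\Z^n}$ under the map $r\mapsto(r^m)_m$. It is compact and metrizable. A point $\xi\in\cZ$ defines a preorder, in which $m\preceq m'$ means $\xi(m'-m)<\infty$. It restricts to a positive character of the level of $0$. For $f$ supported in $S$, the function $f/g_S$ extends continuously to $\cZ$. If $f$ is supported in the level of $c$, we say that $f>0$ at $\xi$ when $(x^{-c}f)(\xi)>0$.

Let $S_\xi$ be the set of lowest elements of $S$. The sets $S_\xi$ are the \emph{faces} of $S$, that is, its subsets on which some linear form is minimal. Let $M=M(S,\xi)$ be the monoid generated by $S-S_\xi$. Its elements in the level of $0$ form the group $L$ generated by $S_\xi-S_\xi$. Put $M_+:=M\setminus L$, and fix $a\in S_\xi$.

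An \emph{essential class} of $(S,\xi)$ is a coset $H$ of $L$ that lies in $a+M_+$ but not in $a+M_++M_+$. Every essential class meets $S$. Every element of $M_+$ is a sum of elements of the sets $H-a$. For $f$ supported in $a+M$, let $f_0$ and $f_H$ be the sums of its terms in $a+L$ and in $H$. We call the $f_H$ the \emph{essential layers} of $f$.

We have $M(S+S',\xi)=M(S,\xi)+M(S',\xi)$. If $a'\in S'_\xi$ and $H$ is essential for $(S+S',\xi)$, then for $f,f'$ supported in $S,S'$,
\begin{equation}\label{eq:prod}
(ff')_H=f'_0\,f_{H-a'}+f_0\,f'_{H-a}.
\end{equation}
Here $f_{H-a'}$ and $f'_{H-a}$ are sums of essential layers of $f$ and $f'$, and at least one of these two sums is over a nonempty set of classes.

For $r\in\T$ and $\zeta\in U(1)^n$, put $\Delta_S=\Delta_S(r\zeta):=1-|g_S(r\zeta)|/g_S(r)$. We say that $(f,S)$ is \emph{dominant} on a subset of $\T$ if, for $r$ in that subset and all $\zeta$,
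\begin{equation}\label{eq:dom1}
f(r)\ge\delta g_S(r)\quad\text{and}\quad|f(r\zeta)|\le f(r)(1-\delta\Delta_S).
\end{equation}
It is \emph{dominant near $\xi$} if this holds for all $r$ in a neighbourhood of $\xi$.

\begin{lemma}\label{lem:dom}
(i) If $f$ is supported in $S$, then $|f(r\zeta)|\le f(r)(1+C\Delta_S)$ wherever $f(r)\geq\delta g_S(r)$.

(ii) $\Delta_{S+S'}\asymp\Delta_S+\Delta_{S'}$. Hence a product of dominant pairs is dominant.

(iii) Dominance is equivalent to
\begin{equation}\label{eq:dom2}
D_\chi f(r)\ge\delta\,D_\chi g_S(r)\quad\text{for all affine characters }\chi .
\end{equation}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the identity
\[
f(r)^2-|f(r\zeta)|^2=\sum_{m,m'}f_mf_{m'}r^{m+m'}(1-\re\zeta^{m-m'}).
\]
For (ii), note that $g_Sg_{S'}$ and $g_{S+S'}$ have positive coefficients and the same support.

For (iii), observe that $D_\chi f(r)=f(r)-\re(\eta f(r\zeta))$. Taking $\chi=-1$, and then choosing $\eta$ so that $\eta f(r\zeta)\geq0$, we get \eqref{eq:dom1} from \eqref{eq:dom2}. Conversely, assume \eqref{eq:dom1}. Choose $a\in S$ with $r^a$ maximal, and let $\omega:=\eta f(r\zeta)/f(r)$. The identity gives $\Delta_S\asymp\sum_{m\in S}r^{m-a}|\chi(m)-\chi(a)|^2$. Hence $|\omega-\chi(a)|^2\le C\Delta_S$. Also $1-\re\omega\ge\delta\Delta_S$ and $1-\re\omega\geq\frac12|1-\omega|^2$. Therefore
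\[
D_\chi g_S(r)/g_S(r)\le C(\Delta_S+|1-\chi(a)|^2)\le C(1-\re\omega),
\]
which is \eqref{eq:dom2}.
\end{proof}

We now define classes of pairs $\cA_0:=\emptyset\subset\cA_1\subset\cA_2\subset\cdots$. A pair $(f,S)$ is \emph{$j$-good at $\xi$} if
\begin{description}
\item[(G1)] it is dominant near $\xi$, and
\item[(G2)] $(f-b)_H>0$ at $\xi$ for all essential classes $H$, where either $b=0$, or $(b,S_b)\in\cA_j$ for some set $S_b\subset a+M_+$.
\end{description}
Let $\cA_{j+1}$ consist of the pairs that are $j$-good at every point of $\cZ$. These pairs are dominant on $\T$, by compactness. Each $\cA_j$ is stable under multiplication by positive rational numbers and by monomials. We say \emph{good} for $j$-good with some $j$, and we omit $S$ when it is clear. The goal of this section is the following criterion.

\begin{proposition}\label{prop:glue}
If $(p,S)\in\cA_j$ for some $j$, and $p$ has integer coefficients, then $p\in\cB$.
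\end{proposition}

We begin with local estimates.

\begin{lemma}\label{lem:loc}
Let $f$ be supported in $a+M(S,\xi)$, with all essential layers positive at $\xi$.
\begin{enumerate}[(i)]
\item For $\xi'$ near $\xi$, we have $f_{H'}>0$ at $\xi'$ for every essential class $H'$ of $(S,\xi')$.
\item If $f_0$ is supported in $S_\xi$, and $(f_0,S_\xi)$ is dominant near $\xi$, then \eqref{eq:dom2} holds near $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $a=0$, and choose representatives $c_i\in S$ of the essential classes.

(i) Near $\xi$ we have $S_\xi\subset S_{\xi'}$, so $M\subset M':=M(S,\xi')$. Write $m\in H'\cap M$ as a sum of elements of essential classes of $(S,\xi)$. Exactly one summand lies in $M'_+$, and its class is contained in $H'$. If there are other summands, then $x^{m-c_i}$ is small near $\xi$, where $c_i$ represents that class. Thus $f_{H'}$ is a nonempty sum of terms $x^{c_i}u_i$, with each $u_i$ positive near $\xi$.

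(ii) Put $\epsilon(m):=1-\re\chi(m)=\frac12|1-\chi(m)|^2$ and $\epsilon_0:=\sum_{m\in S_\xi}\epsilon(m)$. Near $\xi$ we have $D_\chi f_0\ge\delta\epsilon_0$. For $m$ in the class $H$ of $c_i$, we have $|\epsilon(m)^{1/2}-\epsilon(c_i)^{1/2}|\le C\epsilon_0^{1/2}$. Hence $D_\chi f_H\ge r^{c_i}(\delta\epsilon(c_i)-C\epsilon_0)$, where $r^{c_i}\to0$ as $r\to\xi$.

Every remaining exponent $m$ is, modulo $L$, a sum of at least two of the $c_i$. For these $c_i$ we have $r^m=o(r^{c_i})$, and $\epsilon(m)\le C(\epsilon_0+\sum\epsilon(c_i))$. Consequently $D_\chi f\asymp\epsilon_0+\sum_ir^{c_i}\epsilon(c_i)$ near $\xi$. The same estimate applies to $g_S$.
\end{proof}

\begin{lemma}\label{lem:good}
\begin{enumerate}[(i)]
\item A pair $(f,S)$ is $j$-good at $\xi$ if it satisfies (G2) and $(f_0,S_\xi)$ is dominant near $\xi$.
\item If $f$ is $j$-good at $\xi$, then for small rational $\varepsilon>0$, the pair $(f-\varepsilon g_S,S)$ is $j$-good at all points of a neighbourhood of $\xi$.
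\item Being $j$-good at $\xi$ is preserved by taking powers, by multiplying by a pair that is $0$-good at $\xi$, and by adding a pair with the same set $S$ that is $0$-good at $\xi$ or has nonnegative coefficients.
\item Let $(w,W)$ be $0$-good at $\xi$, and let $(u,dW)$ be a pair with $u/g_W^d>0$ at $\xi$. Then $(uw^k,(d+k)W)$ is $0$-good at $\xi$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{lem:loc}(ii) to $f-b$, and use $D_\chi b\ge0$.

(ii) Condition (G1) is clear from \eqref{eq:dom2}. By Lemma \ref{lem:loc}(i), the essential layers of $f-\varepsilon g_S-b$ are positive at all $\xi'$ near $\xi$. Let $M'=M(S,\xi')$. If $b=0$ or $S_b\subset a+M'_+$, we are done. Otherwise the lowest level of $S_b$ is that of $a$, and $M(S_b,\xi')\subset M'$. Let $b'$ be given by (G2) for $(b,S_b)$ at $\xi'$. For $H'$ essential for $(S,\xi')$, the layer $(b-b')_{H'}$ is a sum of essential layers for $(S_b,\xi')$, so it is nonnegative at $\xi'$. Hence $b'$ serves for $f-\varepsilon g_S$ at $\xi'$.

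(iii) Use Lemma \ref{lem:dom} and \eqref{eq:prod}, multiplying $b$ by a monomial and a suitable positive rational number.

(iv) Lemma \ref{lem:dom}(i) gives (G1) for large $k$. The essential layers have the form $w_0^{k-1}(k\,u_0w_H+w_0u_{H'})$, where $H$ is essential for $(W,\xi)$ and $H'$ is a translate of $H$. They are positive at $\xi$ for large $k$.
\end{proof}

By (ii), (iii) and compactness, a pair that is good at every point lies in some $\cA_j$. We next treat the class $\cA_1$.

\begin{proposition}\label{prop:llt}
If $(p,S)\in\cA_1$, then $p^k$ has nonnegative coefficients for all large $k$.
\end{proposition}

\begin{proof}
Write $p=\sum_{a\in S}c_ax^a$. Identify $a\in S$ with $(a,1)\in\Z^{n+1}$, and put $P:=\sum c_aX^a$. The coefficients of $e^P$ with last index $k$ are those of $p^k/k!$. Suppose that the coefficient of $X^m$ in $e^P$ is negative along a sequence of points $m$ whose last coordinate tends to infinity. Each such $m$ is a sum of elements of $S$. We pass to subsequences freely.

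Let $\sigma:=\sum_{a\in S}a$. Since $p\ge\delta g_S$, the function $P(e^y)-y\cdot(m+\sigma)$ attains a minimum on $\R^{n+1}$. There, with $\lambda_a:=e^{y\cdot a}$,
\begin{equation}\label{eq:mean}
\sum_{a\in S}c_a\lambda_a\,a=m+\sigma .
\end{equation}
We may assume that $(e^{y_1},\dots,e^{y_n})\to\xi\in\cZ$, and that each $\lambda_a$ converges in $[0,\infty]$. The set $I:=\{a\mid\lambda_a\to\infty\}$ contains $S_\xi$, by the last coordinate of \eqref{eq:mean}. Let $\Gamma$ be the group generated by $I$. Put $S_1:=S\cap\Gamma$ and $S_2:=S\setminus\Gamma$, and let $P_1$ be the part of $P$ supported in $S_1$.

For $l\in\Gamma$, let $\mu(l)$ be $e^{y\cdot l-P_1(e^y)}$ times the coefficient of $X^l$ in $e^{P_1}$. Then
\[
\mu(l)=\int_{\widehat\Gamma}e^{-\psi(\theta)-i\theta\cdot l}\,d\theta,\qquad
\psi(\theta):=\sum_{a\in S_1}c_a\lambda_a(1-e^{i\theta\cdot a}).
\]
Apply \eqref{eq:dom2} to an extension of the character $\theta$ to $\Z^{n+1}$, chosen linearly in $\theta$ near the identity. The terms from $S_2$ are $O(|\theta|^2)$, where $|\theta|$ is the distance to the identity of $\widehat\Gamma$. This is negligible, because $\sum_{a\in I}(1-\cos\theta\cdot a)\ge\delta|\theta|^2$. Hence
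\begin{equation}\label{eq:repsi}
\re\psi(\theta)\ge\delta\sum_{a\in S_1}\lambda_a(1-\cos\theta\cdot a).
\end{equation}
In particular $Q(\theta):=\sum_{S_1}c_a\lambda_a(\theta\cdot a)^2\asymp\sum_{S_1}\lambda_a(\theta\cdot a)^2$. Let $J$ be the integral of $e^{-Q/2}$ over $\Hom(\Gamma,\R)$. By the Cauchy--Binet formula, $J\asymp\prod_{a\in B}\lambda_a^{-1/2}$, where $B\subset S_1$ is a basis of $\Gamma\otimes\Q$ with $\prod_B\lambda_a$ maximal.

The map $\theta\mapsto(\theta\cdot a)_{a\in B}$ is a finite covering of tori. So half of the right side of \eqref{eq:repsi} already gives $\int e^{-\re\psi}\le CJ$. The other half tends to infinity uniformly outside any fixed neighbourhood of the identity, and so that region contributes $o(J)$. Near the identity,
\[
\psi(\theta)=-i\theta\cdot\bar m+\tfrac12Q(\theta)+O(|\theta|Q(\theta)),\qquad\bar m:=\sum_{a\in S_1}c_a\lambda_aa .
\]
After rescaling $\theta$ by $Q^{-1/2}$, dominated convergence gives
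\begin{equation}\label{eq:llt}
|\mu(l)|\le CJ\ \text{ for all }l,\qquad\mu(l)/J\to1\ \text{ if }l-\bar m\text{ is bounded}.
\end{equation}

By \eqref{eq:mean}, $m-\bar m$ is bounded. So we may assume that $m$ is constant modulo $\Gamma$. The set $\mathcal N:=\{\nu\in\N^{S_2}\mid\sum\nu_aa\equiv m\bmod\Gamma\}$ is then fixed and nonempty. Our coefficient is a positive multiple of
\begin{equation}\label{eq:sum}
\sum_{\nu\in\mathcal N}\frac{c^\nu\lambda^\nu}{\nu!}\,\mu\Big(m-\sum_a\nu_aa\Big).
\end{equation}
By Dickson's lemma, $\mathcal N$ has finitely many minimal elements. Let $w$ be the largest value of $\lambda^\nu$ on them. Then $\lambda^\nu\le C^{|\nu|}w$ on $\mathcal N$. We may assume that $\lambda^\nu/w\to\omega_\nu$ for each $\nu$, with some $\omega_\nu=1$. By \eqref{eq:llt}, the sum \eqref{eq:sum} divided by $Jw$ tends to $\sum c^\nu\omega_\nu/\nu!$.

Suppose that $\nu_a>0$ for some $a\in S_2$ that lies in no essential class. Fix $a_0\in S_\xi$. Modulo $L$ we have $a-a_0\equiv\sum_{i=1}^t(a_i-a_0)$, with $t\ge2$ and $a_i\in S\setminus S_\xi$. Let $s\ge1$ be the number of $a_i$ in $S_2$. Replacing one copy of $a$ in $\nu$ by these $a_i$ gives $\nu'\in\mathcal N$, and
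\[
\lambda^\nu/\lambda^{\nu'}\asymp\lambda_{a_0}^{1-s}\prod_{a_i\in S_1}(\lambda_{a_i}/\lambda_{a_0})\longrightarrow0 .
\]
Thus $\omega_\nu=0$.

Group the remaining $\nu$ according to their totals $\nu_H$ over the essential classes. Each essential class meets only one of $S_1,S_2$, and membership in $\mathcal N$ depends only on these totals. The sum of $c^\nu\lambda^\nu/\nu!$ over one group is $\prod_H(\sum_{a\in H}c_a\lambda_a)^{\nu_H}/\nu_H!$. By (G2), $\sum_{a\in H}c_a\lambda_a\ge\delta\sum_{a\in H}\lambda_a$. It follows that $\sum c^\nu\omega_\nu/\nu!\ge\sum\delta^{|\nu|}\omega_\nu/\nu!>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Let $(p,S)\in\cA_{j+1}$, and write $g=g_S$ and $\Delta=\Delta_S$. By induction on $j$, every member of $\cA_j$ has a positive integer multiple in $\cB$.

Call a face $F$ \emph{bad} if $p$ fails to be $0$-good at some $\xi$ with $S_\xi=F$. We use a second induction, on the number of faces that contain a bad face. If there are none, Proposition \ref{prop:llt} applies. Otherwise let $F$ be a minimal bad face; then $F\ne S$. We identify the faces of $kS$ with those of $S$. By \eqref{eq:prod}, we may replace $(p,S)$ by $(p^k,kS)$ without changing the bad faces. For a face $G$, let $p_G$ be the part of $p$ supported in $G$.

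\smallskip\noindent
\emph{Step 1: the face polynomial.} Choose an affine function $\ell$ that vanishes on $F$ and is positive on $S\setminus F$. In \eqref{eq:dom2} we may replace each $r^m$ by $r^me^{-s\ell(m)}$. Letting $s\to\infty$ shows that $(p_F,F)$ is dominant on $\T$. The same holds for every face.

The essential layers of $p_F$ at a proper face of $F$ are essential layers of $p$ at that face. By minimality of $F$, we get $(p_F,F)\in\cA_1$, and hence $p_F\in\cB$.

Taking $\chi=e^{i\tau\ell}$ with $\tau\to0$ in \eqref{eq:dom2} gives
\[
\sum c_mr^m\ell(m)^2e^{-s\ell(m)}\ge\delta\sum r^m\ell(m)^2e^{-s\ell(m)} .
\]
Multiplying by $s$ and integrating over $s>0$, we obtain
\begin{equation}\label{eq:pF}
p-p_F\ge\delta\,g_{S\setminus F}\quad\text{on }\T .
\end{equation}

\smallskip\noindent
\emph{Step 2: gluing along $F$.} We show that, after replacing $p$ by a power, there is a polynomial $B$ supported in $S\setminus F$ with the following properties.
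\begin{description}
\item[(B1)] A positive integer multiple of $B$ lies in $\cB$.
\item[(B2)] If $F\not\subset S_\xi$, then $B$ has no term in $S_\xi$ or in an essential class of $(S,\xi)$.
\item[(B3)] If $S_\xi=F$, then the essential layers of $p-B$ are positive at $\xi$.
\end{description}

All $\xi$ with $S_\xi=F$ have the same $M$, $L$ and essential classes $H$. They restrict onto $O:=\Hom(L,\R_{>0})$, and $p_H/g_H$ is a continuous function on $O$. A sequence of such $\xi$ that leaves every compact subset of $O$ accumulates only at points whose face is a proper subset of $F$. There $p$ is $0$-good. So Lemma \ref{lem:good}(ii) shows that $p_H/g_H\ge\delta$ outside a compact subset of $O$. By (G2) and a partition of unity, there are $b_1,\dots,b_s\in\cA_j$ supported in $F+M_+$, and continuous compactly supported functions $\psi_i\ge0$ on $O$, such that
\begin{equation}\label{eq:pou}
\Big(p_H-\sum_i\psi_i\,(b_i)_H\Big)\big/g_H\ge\delta\quad\text{on }O,\text{ for all }H .
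\end{equation}

Let $\sigma:=\sum_{a\in F}a$. Choose $d$ so large that, with $d':=d|F|$, each $b_i':=x^{d\sigma}b_i$ is supported in $2\sigma+(d'+1-2|F|)S$. A term of $b_i'$ in $H+d\sigma$ has as exponent an element of $H\cap S$ plus $d'$ elements of $F$. Hence $(b_i')_{H+d\sigma}/(p_F^{d'}g_H)$ is bounded on $O$.

The functions $x^a/p_F$, $a\in F$, embed $O$ as an open subset of its compact closure $\overline O\subset\R^F$. The functions $\psi_ip_F^{d'}/x^{d\sigma}$ extend continuously by zero. By the Stone--Weierstrass theorem, they are uniformly approximable by functions $\varphi_i/p_F^e$ that are positive on $\overline O$, where $(\varphi_i,eF)$ is a pair. By Lemma \ref{lem:good}, compactness and Proposition \ref{prop:llt}, we may increase $e$ so that the $\varphi_i$ have nonnegative coefficients.

Put $B':=\sum\varphi_ib'_i$ and $k:=e+d'+1$. If the approximation is close enough, \eqref{eq:pou} shows that $p_F^{k-1}p-B'$ has positive essential layers on $O$. Replace $(p,S)$ by $(p^k,kS)$, and put $B:=kB'$. Then (B1) and (B3) hold. Property (B2) holds because $2\sigma$ contains two copies of an element of $F\setminus S_\xi$.

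\smallskip\noindent
\emph{Step 3: the remainder.} Put $R:=p-p_F-B$. Let $\cZ_F:=\{\xi\mid S_\xi\subset F\}$, the zero set of $g_{S\setminus F}/g$. By (B2), (B3) and Lemma \ref{lem:good}(i), $p-B$ is $0$-good on $\cZ_F$. We claim that, for $r$ near $\cZ_F$,
\begin{equation}\label{eq:R}
R(r)>0\quad\text{and}\quad|R(r\zeta)|\le R(r)(1+C\Delta).
\end{equation}
Let $\xi\in\cZ_F$, and assume $0\in S_\xi$. Each element of $S\setminus F$ is a sum of elements of essential classes, at least one of which does not meet $F$. So $R=\sum_cx^cu_c$, where $c$ runs over representatives of the essential classes that do not meet $F$, and $u_c\in\R[M(S,\xi)]$. We can arrange that $u_c(\xi)$ is the value at $\xi$ of $x^{-c}$ times the corresponding layer of $p-B$, which is positive. After multiplication by a monomial in $L$, each $u_c$ is supported in a sumset of $S$. Lemma \ref{lem:dom}(i),(ii) then gives $|u_c(r\zeta)|\le u_c(r)(1+C\Delta)$ near $\xi$. The claim follows by compactness.

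Now replace $(p,S,B)$ by $(p^k,kS,kBp_F^{k-1})$, with $k$ large and sufficiently divisible. Then (B2) and (B3) persist, and the new $B$ lies in $\cB$. The new remainder is
\[
\big(p^k-p_F^k-k(p-p_F)p_F^{k-1}\big)+kRp_F^{k-1}.
\]
Near $\cZ_F$ it is at least $(p-p_F)^k$. Elsewhere $p_F\le(1-\delta)p$ by \eqref{eq:pF}, so it is at least $p^k/2$. Thus, for the new data, $R/g>0$ on $\cZ\setminus\cZ_F$. By the claim and Lemma \ref{lem:dom}(i), \eqref{eq:R} now holds on all of $\T$.

\smallskip\noindent
\emph{Step 4: splitting off a beta function.} The polynomial $(p_F+B)^k-p_F^k$ lies in $\cB$, by the binomial theorem. So it suffices to show that
\[
q:=p^k-(p_F+B)^k+p_F^k
\]
lies in $\cB$ for large $k$. We first check (G2) for $(q,kS)$ at a point $\xi$ with face $G=S_\xi$.

If $F\not\subset G$, then (B2) shows that $q$ and $p^k$ have the same essential layers. If $F\subset G$, the essential layers of $q$ are
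\begin{equation}\label{eq:qH}
k\big(\alpha\,p_H-\alpha'B_H\big)=k\big((\alpha-\alpha')\,p_H+\alpha'(p-B)_H\big),
\end{equation}
where $\alpha:=p_G^{k-1}$ and $\alpha':=(p_F+B_G)^{k-1}$. At $\xi$ we have $0\le\alpha'/\alpha\le1$, with $\alpha'/\alpha=1$ only if $G=F$.

Choose a neighbourhood $U$ of $\cZ_F$ on which $p-B$ is $0$-good. For $\xi\in U$, the right side of \eqref{eq:qH} gives (G2), with $b=0$ if $G=F$. Outside $U$ we have $\alpha'/\alpha\le(1-\delta)^{k-1}$. By Lemma \ref{lem:good}(ii) and compactness, $p-\varepsilon g$ is $j$-good everywhere for some $\varepsilon>0$. For large $k$, the polynomial $\varepsilon g-tB$ has nonnegative coefficients whenever $0\le t\le(1-\delta)^{k-1}$. So the left side of \eqref{eq:qH} gives (G2) outside $U$.

We turn to (G1). For $\xi\in\cZ_F$ it follows from Lemma \ref{lem:good}(i), since the face polynomial of $q$ is $p_G^k$. For the other points, write
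\[
q=p_F^k+RY,\qquad Y:=k\int_0^1f_t^{\,k-1}\,dt,\qquad f_t:=(1-t)(p_F+B)+tp .
\]
Since $p_F+B\in\cB$ and $p$ is dominant, $|f_t(r\zeta)|\le f_t(r)(1-t\delta\Delta)$. Moreover $f_t(r)$ increases with $t$. Chebyshev's integral inequality gives
\[
|Y(r\zeta)|\le Y(r)\int_0^1e^{-t(k-1)\delta\Delta}\,dt\le\frac{Y(r)}{1+(k-1)\delta\Delta/2}.
\]
With \eqref{eq:R}, this yields $|q(r\zeta)|\le q(r)-\frac12\Delta\,R(r)Y(r)$ on $\T$ for large $k$. Near any $\xi\notin\cZ_F$ we have $RY\ge Rp^{k-1}\ge\delta g^k$. Hence (G1) holds there too.

Thus $(q,kS)\in\cA_{j+1}$. Each bad face of $q$ either properly contains $F$, or is a bad face of $p$ other than $F$. By the second induction, $q\in\cB$. Therefore $p^k\in\cB$, and so $p\in\cB$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that $p$ satisfies (Arf), and fix $\Omega$ as in Lemma \ref{lem:omega}. For $\xi\in\cZ$ we remove the terms of $p$ level by level. At stage $i$ we have a set $P_i\subset S$ of remaining exponents, a set $I_i\subset\Omega$ of auxiliary exponents, and a finitely generated monoid $N_i$. Write
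\[
V_i:=P_i\cup I_i,\qquad L_i:=\{m\in N_i\mid m\sim0\},\qquad N_i^+:=N_i\setminus L_i .
\]
Start with $P_0=S$, $I_0=\emptyset$ and $N_0=\{0\}$. As long as $P_i\ne\emptyset$, let $E_i:=(V_i)_\xi$ and put
\begin{gather*}
N_{i+1}:=N_i+M(V_i,\xi),\qquad P_{i+1}:=P_i\setminus E_i,\\
I_{i+1}:=(I_i\setminus E_i)\cup\big(\Omega\cap(E_i+L_{i+1}+N_i^+)\big).
\end{gather*}
The group $L_{i+1}$ is generated by $L_i$ and $E_i-E_i$, and
\begin{equation}\label{eq:V}
V_{i+1}\subset E_i+N_{i+1}^+ .
\end{equation}
So the levels of the sets $E_i\subset\Omega$ increase strictly, and the process stops after at most $|\Omega|$ steps. Any point of $\cZ$ that agrees with $\xi$ on $N_i$ yields the same $P_i$, $I_i$ and $N_i$. Put $h_i:=\sum_{m\in P_i}c_mx^m$.

\begin{lemma}\label{lem:neutral}
Let $\gamma\in P_i\cap E_i$, so that $P_i\cap E_i=S_\gamma$. If the linear part of $\chi$ is trivial on $L_i$, and $\chi=1$ on $I_i\cap E_i$, then $\chi$ is $\Omega$-neutral.
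\end{lemma}

\begin{proof}
Let $m\in\Pi^\Omega_\gamma$. We show that $m\in E_j+L_{j+1}$ for some $j<i$ if $m\prec\gamma$, and that $\chi(m)=1$ if $m\sim\gamma$. This suffices, because $E_j+L_{j+1}$ is a single coset of $L_{j+1}\subset L_i$. We use induction on the number of operations producing $m$. The assertion is clear for the elements of $S$ below $\gamma$. Let $m=a+b-c$ with $c\preceq a\preceq b\preceq m\preceq\gamma$.

If $b\sim\gamma$, then $a\sim c$. By induction $\chi(a)=\chi(c)$ and $\chi(b)=1$, so $\chi(m)=1$.

Otherwise $b\in E_j+L_{j+1}$ for some $j<i$, and $a,c$ lie in such cosets with indices at most $j$. If $a\sim c$, then $m\in E_j+L_{j+1}$. If $c\prec a$, then $a-c\in N_j^++L_{j+1}$ by \eqref{eq:V}, and so $m\in I_{j+1}$. It stays auxiliary until it is removed. Hence $m\in I_l\cap E_l$ for some $l\le i$, with $l=i$ exactly when $m\sim\gamma$.
\end{proof}

We shall twice use a form of Finsler's lemma. Let $\Phi$ and $\Psi\ge0$ be smooth functions on a compact Lie group, vanishing with their differentials at the identity. Suppose that $\Phi>0$ at the other zeros of $\Psi$, and that the Hessian of $\Phi$ is positive definite on the kernel of the Hessian of $\Psi$. Then for large $\kappa$, the function $\Phi+\kappa\Psi$ is positive away from the identity and has positive definite Hessian there. Indeed, one first makes the Hessian definite, and then uses compactness outside a neighbourhood of the identity.

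Let $W\ni0$ be a finite set generating the monoid $N_i$, and put $w:=g_W$. For $i=0$ we have $w=1$.

\begin{lemma}\label{lem:face}
Suppose $P_i\neq\emptyset$, and put $f:=h_i+\kappa g_{I_i}$. For all large rational $\kappa$ we have $f_0>0$ at $\xi$, and $(f_0w_0^k,\,E_i+kW_\xi)$ is dominant near $\xi$ for all large $k$.
\end{lemma}

\begin{proof}
Choose $r\in\T$ that agrees with $\xi$ on $L_{i+1}$. Let $X$ be the compact group of restrictions to $E_i$ of the affine characters whose linear part is trivial on $L_i$. On $X$ consider
\[
\Phi(\chi):=\sum_{m\in P_i\cap E_i}c_mr^m(1-\re\chi(m)),\qquad\Psi(\chi):=D_\chi g_{I_i\cap E_i}(r).
\]
If $P_i\cap E_i=\emptyset$, the hypotheses of Finsler's lemma hold trivially. Otherwise, Lemmas \ref{lem:omega} and \ref{lem:neutral} give $\Phi>0$ at the nontrivial zeros of $\Psi$.

For the Hessian we use an argument in the spirit of \cite[Theorem 6.11]{DA1}. Let $\ell$ be an affine function that is constant on cosets of $L_i$, zero on $I_i\cap E_i$, and not identically zero on $E_i$. Put
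\[
\varphi(s):=\sum_{m\in P_i\cap E_i}c_mr^me^{s\ell(m)} .
\]
Since \eqref{eq:arf} holds at all points of $\T$, we have $\re\varphi(s)\le\varphi(\re s)$ for all complex $s$. The inequality is strict when $\operatorname{Im}s$ is small and nonzero. So $\varphi$ is not affine. Let $as^j$ be its first nonzero Taylor term with $j\ge2$. Rescaling gives $a\re(s^j)\le a(\re s)^j$ for all $s$. Taking $s=e^{\pi i/j}$ excludes $a<0$, and then $s=e^{2\pi i/j}$ excludes $j\ge3$. Hence $\varphi''(0)>0$, as required.

So for large $\kappa$, the function $D_\chi f_0(r)$ on $X$ vanishes only at the identity, with positive definite Hessian. In particular $f_0(r)>0$. On the torus $\widehat L_{i+1}$ put
\[
\Phi'(\zeta):=1-\frac{|f_0(r\zeta)|^2}{f_0(r)^2},\qquad\Psi'(\zeta):=1-\frac{|w_0(r\zeta)|^2}{w_0(r)^2}.
\]
The zero set of $\Psi'$ is the annihilator of $L_i$, and its tangent space is the kernel of the Hessian of $\Psi'$. By minimizing over $\eta$ in the previous conclusion, we see that $\Phi',\Psi'$ satisfy the hypotheses of Finsler's lemma. Since $(1-\Phi')(1-\Psi')^k\le e^{-\Phi'-k\Psi'}$, for large $k$ the function $|(f_0w_0^k)(r\zeta)|$ on $\widehat L_{i+1}$ has a unique maximum at the identity, and this maximum is nondegenerate. The same then holds uniformly for characters of $L_{i+1}$ close to $r$. This is dominance near $\xi$.
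\end{proof}

\begin{proposition}\label{prop:suff}
If $p$ satisfies (Arf), then $(p,S)\in\cA_j$ for some $j$.
\end{proposition}

\begin{proof}
We prove the following statement by downward induction on $i$, for all $\xi$ whose process reaches stage $i$.

\smallskip
$(*)_i$ \emph{There is a polynomial $b$, either zero or with $(b,S_b)\in\bigcup_j\cA_j$ and $S_b\subset V_i+N_i$, such that $(h_i-b)_H>0$ at $\xi$ for every coset $H$ of $L_i$ that meets $P_i$ but meets neither $I_i$ nor $V_i+N_i^+$.}

\smallskip
If $P_i=\emptyset$, take $b=0$. Now fix $\xi_0$ with $P_i\ne\emptyset$, and let $\cZ_0$ be the compact set of points that agree with $\xi_0$ on $N_i$. They all have the same $V_i$, $h_i$ and $w$. Put $f:=h_i+\kappa g_{I_i}$ and $g:=g_{V_i}$.

\smallskip\noindent
\emph{Step 1: for each $\xi\in\cZ_0$, the pair $(fw^k,V_i+kW)$ is good at $\xi$ if $\kappa$, and then $k$, are large.} By Lemmas \ref{lem:face} and \ref{lem:good}(i), only (G2) needs proof. The monoid of this pair is $N_{i+1}$. Fix $e\in E_i$, and let $b'$ be given by $(*)_{i+1}$ at $\xi$. By \eqref{eq:V}, its set lies in $e+N_{i+1}^+$. For an essential class $H$, \eqref{eq:prod} gives
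\[
(fw^k)_H=w_0^k\,\big(f_H+k\,f_0\,w_{H-e}/w_0\big).
\]
We claim that $(f-b')_H+kf_0w_{H-e}/w_0>0$ at $\xi$. The last term is nonnegative, and there are three cases.
\begin{itemize}
\item If $H$ meets $I_i$, the claim holds for large $\kappa$.
\item If $H$ meets $e+N_i^+$, then $H-e$ meets $W$, because $H$ is essential. The claim holds for large $k$.
\item Otherwise $H$ meets $P_{i+1}$ and does not meet $I_{i+1}$. It does not meet $V_{i+1}+N_{i+1}^+$, by \eqref{eq:V}. Here $f_H=(h_{i+1})_H$, so the claim follows from $(*)_{i+1}$.
\end{itemize}
Thus (G2) holds with $b=tb'$, for a rational number $t$ close to $w_0(\xi)^k$.

If $i=0$, then $\cZ_0=\cZ$ and $fw^k=p$. So $p$ is good everywhere, which is the proposition. It remains to prove $(*)_i$ for $i\geq1$.

\smallskip\noindent
\emph{Step 2: passing from $\cZ_0$ to $\cZ$.} By Lemma \ref{lem:good}(ii),(iii), the conclusion of Step 1 persists at nearby points, and when $\kappa$ or $k$ is increased. It also persists when $f$ is replaced by $f-\varepsilon g$ for small $\varepsilon$. By compactness there are $\kappa$, a rational $\varepsilon>0$, and an open set $U\supset\cZ_0$, such that $f':=f-\varepsilon g$ has $f'w^k$ good on $U$ for all large $k$. Choose an integer $C_0$ such that $f'+C_0g$ has nonnegative coefficients.

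The set $\cZ_0$ is exactly where the functions $x^a/w$, $a\in W$, take the same values as at $\xi_0$. Hence there is a pair $(u,2W)$ such that
\[
u/w^2>0\ \text{ on }\cZ,\qquad u/w^2<\varepsilon\ \text{ at }\xi_0,\qquad u/w^2>C_0\ \text{ outside }U .
\]
Indeed, take $u/w^2=\varepsilon/2+C\sum_{a\in W}(x^a/w-t_a)^2$, with $C$ a large integer and the $t_a$ rational numbers sufficiently close to those values.

Put $f^*:=f'w^2+ug$. Then
\[
f^*w^k=f'w^{k+2}+(uw^k)\,g=(f'+C_0g)\,w^{k+2}+\big((u-C_0w^2)w^k\big)\,g .
\]
Apply Lemma \ref{lem:good}(iii),(iv) to the first expression at points of $U$, and to the second at points outside $U$. It shows that $f^*w^k$ is good at any given point for large $k$. By compactness, $(f^*w^k,V_i+(k+2)W)\in\cA_j$ for some $k$ and $j$.

For $H$ as in $(*)_i$, we have at $\xi_0$
\[
(f^*w^k)_H/w_0^{k+2}=(h_i)_H-(\varepsilon-u/w^2)\,g_H<(h_i)_H .
\]
So $b:=tf^*w^k$ satisfies $(*)_i$, for a rational number $t$ close to $w_0(\xi_0)^{-k-2}$.
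\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\underline{(a)$\implies$(b)}: combine Propositions \ref{prop:suff} and \ref{prop:glue}.

\noindent\underline{(b)$\implies$(d)}: this is Lemma \ref{lem:bd}.

\noindent\underline{(d)$\implies$(c)}: this is immediate.

\noindent\underline{(c)$\implies$(a)}: this is Proposition \ref{prop:nec}.
\end{proof}

\section{Application to beta functions with a negative term}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:neg}]
Clearly (ii) implies (i).

\noindent\underline{(i)$\implies$(iii)}: Suppose that $m_0$ is not in the Arf closure of $S$ for some total order. Then $\chi=-1$ is neutral for $\gamma=m_0$, and \eqref{eq:arf} fails.

\noindent\underline{(iii)$\implies$(ii)}: The total orders form a compact space. So there is an integer $t$ such that, for each of them, $m_0$ is obtained from $S$ by at most $t$ operations \eqref{eq:op}. We verify (Arf) for $N>9^t$. Only the level of $\gamma:=m_0$ needs attention.

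Fix a preorder $\preceq$, a neutral $\chi$, and $r\in\T$. Refine $\preceq$ to a total order by breaking ties first by $-\log r^m$ and then lexicographically. A derivation of $m_0$ for this order is also a derivation for $\preceq$, and it needs only elements that precede $m_0$. In particular, those $m\in S$ in the level of $\gamma$ that it uses satisfy $r^m\ge r^{m_0}$. Let $\theta$ be the largest value of $|1-\chi(m)|$ among them, or $0$ if there are none.

The elements of the derivation below $\gamma$ lie in $\Pi_\gamma$. Consider an operation with $c\preceq a\preceq b$ whose result $m$ lies in the level of $\gamma$. If $b\prec\gamma$, then $\chi(m)=1$. If $a\prec\gamma\sim b$, then $a\sim c$ and $\chi(m)=\chi(b)$. Otherwise $a$, $b$ and $c$ all lie in the level of $\gamma$. By induction, $|1-\chi(m_0)|\le3^t\theta$. Therefore
\[
r^{m_0}(1-\re\chi(m_0))\le9^t\sum_{m\in S,\ m\sim\gamma}r^m(1-\re\chi(m)),
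\]
and \eqref{eq:arf} follows.
\end{proof}

The corollary applies directly to \eqref{eq:ex1}. For \eqref{eq:ex2}, the Arf closure of $\{0,5,7,9,10\}$ in the usual order is $\{0,5,7,9,10,11,\dots\}$, which omits $8$. On the other hand,
\[
\chi(8)=\chi(5)^3\chi(7)^{-1}\chi(0)^{-1}=\chi(9)^2\chi(10)^{-1}
\]
for every affine character. Using the first identity for $r\le1$ and the second for $r\ge1$, we get $D_\chi x^8(r)\le C\,D_\chi g_{\{0,5,7,9,10\}}(r)$. Hence \eqref{eq:ex2} satisfies De Angelis' strict inequality for large $N$.

\end{document}
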